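\documentclass[11pt,a4paper]{amsart}
\usepackage[top=30mm,bottom=30mm,left=27mm,right=27mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\HK}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\Mean}{\mathbf M}

\begin{document}
\title[A short proof of the phase-factor theorem]{A short proof of the
phase-factor theorem for polynomial averages of commuting transformations}
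\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu recently showed that the factors generated by polynomial phases are
characteristic for polynomial averages of commuting transformations, along
the integers and along the primes, as soon as any $k$ of the polynomials span
a space of dimension greater than $k/2$. Liu also found the optimal orders
$4,2,2$ for the family $t,t^2,t^2+t$. We give one short proof of both theorems.
Poincar\'e recurrence turns a relation between polynomial phases into a
solution of a linear equation for polynomials in several variables. The
top-degree part of this equation gives the equidistribution behind the first
theorem, and its first Taylor coefficients give the orders in the second.
The argument works on individual orbits. It uses neither nilsystem bundles
nor the limit formula of Frantzikinakis and Kuca for independent polynomials,
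which it recovers as a special case.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main questions}
Multiple ergodic averages entered combinatorics with Furstenberg's proof of
Szemer\'edi's theorem \cite{Fu}, and their polynomial versions with the work of
Bergelson and Leibman \cite{BL}. Let $T_1,\dots,T_\ell$ be commuting invertible
measure-preserving transformations of a standard probability space
$(X,\mathcal X,\mu)$. We call such data a \emph{system}. Given
$p_1,\dots,p_\ell\in\Z[t]$ with $p_i(0)=0$ and
$f_1,\dots,f_\ell\in L^\infty(\mu)$, consider
\begin{equation}\label{eq:averages}
 \frac1N\sum_{n=1}^N\prod_{i=1}^\ell T_i^{p_i(n)}f_i
 \qquad\text{and}\qquad
 \frac1{\pi(N)}\sum_{\substack{n\le N\\ n\text{ prime}}}
 \prod_{i=1}^\ell T_i^{p_i(n)}f_i ,
\end{equation}
where $Tf=f\circ T$ and $\pi(N)$ counts the primes up to $N$. Both averages
converge in $L^2(\mu)$ \cite{Walsh,FHK}. Factors
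$\mathcal Y_1,\dots,\mathcal Y_\ell$ are \emph{characteristic} for an average
if its limit is zero whenever $\E(f_j\mid\mathcal Y_j)=0$ for some $j$. By
telescoping, every $f_i$ may then be replaced by $\E(f_i\mid\mathcal Y_i)$.

The Host--Kra factors $\HK_s(T_i)$ of \cite{HK} are characteristic for some
$s$ when the polynomials have distinct degrees, by Chu, Frantzikinakis and Host
\cite{CFH}. Frantzikinakis and Kuca \cite[Theorem~2.8]{FK} extended this to
pairwise independent polynomials. With a further degree-lowering argument they
showed that the rational Kronecker factors suffice for linearly independent
ones \cite[Theorem~2.10]{FK}. Between these two cases, one would like to know
which part of $\HK_s(T_i)$ matters and how large $s$ must be. Kuca
\cite[Problem~36]{Kuca} asked the second question for $t,t^2,t^2+t$.

Liu \cite{Liu} addressed both questions with the two theorems below. The
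purpose of this paper is to give a simpler proof of them, with the same
hypotheses and conclusions.

\subsection{Phase factors and a rank criterion}
Put $\Delta_T\phi=T\phi\cdot\overline\phi$. For $d\ge1$, the \emph{phase
factor} $\W_d(T)$ is the completed sigma-algebra generated by all $\phi$ with
$|\phi|=1$ and $\Delta_{T^q}^{d+1}\phi=1$ for some $q\ge1$. For
$J\subseteq[\ell]=\{1,\dots,\ell\}$, let $r(J)$ be the dimension of the
rational span of $(p_i)_{i\in J}$.

\begin{thmx}[Liu]\label{thm:A}
For all $D\ge1$ and $\ell\ge3$ there is $s=s(D,\ell)$ for which the following
holds. Suppose that $p_1,\dots,p_\ell\in\Z[t]$ vanish at $0$, have degree at
most $D$, and satisfy
\begin{equation}\label{eq:rank}
 |J|<2r(J)\qquad\text{for all nonempty }J\subseteq[\ell].
\end{equation}
Then, in every system, $\W_s(T_1),\dots,\W_s(T_\ell)$ are characteristic for
both averages in \eqref{eq:averages}.
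\end{thmx}

\subsection{Optimal orders for three iterates}
The family $t,t^2,t^2+t$ satisfies \eqref{eq:rank}, and its exact orders are
known.

\begin{thmx}[Liu]\label{thm:B}
Let $(p_1,p_2,p_3)=(t,t^2,t^2+t)$. In every system, $\W_4(T_1)$, $\W_2(T_2)$,
$\W_2(T_3)$ are characteristic for both averages in \eqref{eq:averages}. For
either average, lowering any one of the three orders makes this false, even
for systems with $T_2=T_3$.
\end{thmx}

\begin{corollary}[Liu]\label{cor:orders}
Theorem~\ref{thm:B} also holds with $\HK_4(T_1),\HK_2(T_2),\HK_2(T_3)$ in place
of the phase factors. The optimal seminorms are therefore $U^5(T_1)$,
$U^3(T_2)$ and $U^3(T_3)$.
\end{corollary}

\subsection{Outline of the proofs}
The proof in \cite{Liu} starts from Host--Kra control and represents the
factors by the nilsystem bundles of Jamneshan and Machado \cite{JM}. It then
describes the commutator quotient and the rational Kronecker factor of a
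bundle, and extracts equidistribution from \cite[Theorem~2.10]{FK}.
Theorem~\ref{thm:B} takes a second round of approximation, a formula for the
conditional expectation of a phase, and a cyclic extension for the primes.

We also start from Host--Kra control, and we also use Leibman's
equidistribution theorem. The other steps just listed are replaced by two
observations.

The first is that a single equation governs both theorems. Suppose that
phases of the $T_i$ cancel along $p_1(n),\dots,p_\ell(n)$ on a set of positive
measure. This set contains a finite grid, and interpolation on the grid gives
polynomials $P_i$ with coefficients in $\R/\Q$ such that
\[
 \sum_i p_i'(t)\,P_i\bigl(u+p_i(t)\be_i\bigr)=0 .
\]
If the $p_i$ are independent, the top-degree terms in $u$ show at once that
all $P_i$ vanish. This takes the place of \cite[Theorem~2.10]{FK}. For
$t,t^2,t^2+t$, Taylor expansion in $t$ gives the orders $4,2,2$. One polynomial
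identity of the same kind proves optimality.

The second is that no measurable family of nilmanifolds is needed. A sequence
can be uniformly close to only one polynomial phase, up to a constant. Hence
the phases that occur along individual orbits assemble into countably many
functions on $X$. This lets us work one orbit at a time, using only the older
results of \cite{CFH,HKM} on nilsequences. The outcome is
Proposition~\ref{prop:main}, which treats both theorems and all arithmetic
progressions together.

Several ideas are not ours. The use of Edmonds' theorem and the commutator
argument in Lemma~\ref{lem:nil} come from \cite{Liu}; the latter is a form of
Ribet's lemma \cite{Ribet}. Liu also combines recurrence with interpolation,
for the three-term family, in \cite[Section~4]{Liu}. Frantzikinakis and
Zorin-Kranich \cite{FZ} argue orbit by orbit and compare top-degree terms for
the iterates $m+p_i(n)$, where the extra variable $m$ is part of the average.
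Here the extra variables $u$ are produced by recurrence. The separation of
polynomial phases is well known; see \cite[Appendix~C]{BTZ} for an $L^2$
version.

\subsection{Organization}
Section~\ref{sec:prelim} states the background results on factors and
nilsystems. Section~\ref{sec:reduction} proves the main proposition and the
integer case of Theorem~\ref{thm:A}. Sections~\ref{sec:degree} and
\ref{sec:sharp} give the upper and lower bounds for $t,t^2,t^2+t$, and
Section~\ref{sec:primes} passes to the primes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems and polynomial sequences}
After discarding a null set, we assume that $X$ is a standard Borel space and
that the $T_i$ are Borel bijections commuting at every point. Functions on $X$
are Borel and defined everywhere. We write $\I(T)$ for the invariant
sigma-algebra, $e(t)=e^{2\pi it}$, and
$\Mean_n\,a(n)=\lim_{N\to\infty}\frac1N\sum_{n=1}^Na(n)$.

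By Newton's formula, a unimodular sequence has trivial $(d+1)$st multiplicative
difference exactly when it equals $e(Q(n))$ for a real polynomial $Q$ of degree
at most $d$. So if $\Delta_{T^q}^{d+1}\phi=1$, then $n\mapsto\phi(T^nx)$ has
this form on each residue class modulo $q$, and the same identity holds for
every multiple of $q$.

Let $V=\R/\Q$, a vector space over $\Q$. For $Q\in\R[t]$, let $Q^*\in V[t]$ be
the derivative $Q'$ with its coefficients reduced modulo $\Q$. The
\emph{order} of $Q$ is $1+\deg Q^*$, or $0$ if $Q^*=0$. Thus $Q$ has order at
most $d$ when its coefficients in degrees above $d$ are rational. If $Q$ has
order zero, then $e(Q(n))$ is periodic. Otherwise, by Weyl's theorem, $Q(n)$ is
equidistributed modulo one along every arithmetic progression. In particular,
the values of $e(Q(n))$ on one progression, known up to a constant factor,
determine $Q^*$.

\subsection{Host--Kra seminorms and phase factors}
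The Host--Kra seminorms are given by the iterated limit
\begin{equation}\label{eq:seminorm}
 \|f\|_{U^k(T)}^{2^k}=\Mean_{h_1}\cdots\Mean_{h_k}
 \int\Delta_{T^{h_1}}\cdots\Delta_{T^{h_k}}f\,d\mu ,
\end{equation}
and they dominate $|\int f\,d\mu|$. The factors $\HK_d(T)$ increase with $d$,
and $\E(f\mid\HK_d(T))=0$ if and only if $\|f\|_{U^{d+1}(T)}=0$. For $d,q\ge1$
one has $\HK_d(T^q)=\HK_d(T)$. See \cite{HK} and \cite[Section~3]{FK}.

\begin{lemma}\label{lem:inclusions}
For $d,q\ge1$ we have $\I(T^q)\subseteq\W_d(T)\subseteq\HK_d(T)$.
\end{lemma}

\begin{proof}
If $B\in\I(T^q)$, then $1-2\cdot1_B$ is a generator of $\W_d(T)$. Now let
$\phi$ be any generator, with $\Delta_S^{d+1}\phi=1$ for a positive power $S$
of $T$. Multiplying $f$ by $\overline\phi$ does not change the integrands in
\eqref{eq:seminorm} for $S$ and $k=d+1$. Hence
$|\int f\overline\phi\,d\mu|\le\|f\|_{U^{d+1}(S)}$ for all bounded $f$, and
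$\phi$ is measurable with respect to $\HK_d(S)=\HK_d(T)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.8]{FK}}]\label{thm:FK}
There is $s=s(D,\ell)$ such that, for all pairwise linearly independent
$p_1,\dots,p_\ell\in\Z[t]$ of degree at most $D$ that vanish at $0$, and every
system, $\HK_s(T_1),\dots,\HK_s(T_\ell)$ are characteristic for the first
average in \eqref{eq:averages}.
\end{theorem}

We fix this $s$ from now on, enlarging it so that $s\ge4$.

\subsection{Nilmanifolds and nilsystems}
An $s$-step \emph{nilsystem} $(M,\tau)$ consists of a quotient $M=G/\Gamma$ of
an $s$-step nilpotent Lie group by a discrete cocompact subgroup, together
with the translation by some $\tau\in G$. A minimal nilsystem is uniquely
ergodic, and integrals over $M$ refer to its Haar probability measure. An
$s$-step \emph{nilsequence} is a uniform limit of sequences
$(F(\tau^ny))_{n\in\Z}$ coming from such systems, with $F\in C(M)$ and
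$y\in M$. We use three known results.

\begin{theorem}[{\cite[Proposition~3.1]{CFH}}]\label{thm:CFH}
Let $f\colon X\to[-1,1]$ be $\HK_s(T)$-measurable and let $\varepsilon>0$.
There is $g\colon X\to[-1,1]$ with $\|f-g\|_2\le\varepsilon$ such that
$(g(T^nx))_{n\in\Z}$ is an $s$-step nilsequence for almost every $x$.
\end{theorem}

In \cite{CFH} the sequences are indexed by $n\ge1$. The two-sided form follows
by applying that statement at every $T^{-k}x$, because the supremum norm of a
nilsequence is the same on a half-line as on $\Z$.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{HKM}}]\label{thm:HKM}
The closure in $\C^\Z$ of the shift orbit of an $s$-step nilsequence is a
topological inverse limit of minimal $s$-step nilsystems.
\end{theorem}

\begin{theorem}[{\cite[Theorem~B]{Leibman}}]\label{thm:Leibman}
Let $M=G/\Gamma$ be a nilmanifold, let $y\in M$, and let
$\gamma(n)=a_1^{q_1(n)}\cdots a_k^{q_k(n)}$ with $a_i\in G$ and $q_i\in\Z[t]$.
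There are a closed connected subgroup $H\le G$ and a modulus such that, along
each residue class, $\gamma(n)y$ is equidistributed with respect to the
$H$-invariant probability measure on a compact orbit $Hz$.
\end{theorem}

Let $G^\circ$ be the identity component of $G$, let $\mathfrak g$ be its Lie
algebra, and put $C=[G^\circ,G^\circ]$. The connected components of $M$ are the
$G^\circ$-orbits. The $C$-orbits are compact, and for each component $R$ the
quotient $C\backslash R$ is a torus with Lie algebra
$\mathfrak g/[\mathfrak g,\mathfrak g]$; see \cite{Leibman}. Fix an origin in
each of these tori. A \emph{character of $M$} is a function $\chi$ that
vanishes off one component $R$ and is pulled back on $R$ from a character of
$C\backslash R$. It is \emph{trivial} if it is constant on $R$.

\begin{lemma}\label{lem:characters}
Let $(M,\tau)$ be a minimal $s$-step nilsystem with $k$ components, let
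$y\in M$, and let $\chi$ be a character. There is $Q_\chi\in\R[t]$ of degree at
most $s$ such that $\chi(\tau^ny)$ equals $e(Q_\chi(n))$ on one residue class
modulo $k$ and vanishes elsewhere. If $Q_\chi$ has order zero, then $\chi$ is
trivial.
\end{lemma}

\begin{proof}
By minimality $\tau$ permutes the components cyclically, so $\tau^ny$ lies in
the support $R$ of $\chi$ on exactly one class modulo $k$. On $R$ we have
$\chi(gw)=\xi(g)\chi(w)$ for a character $\xi$ of $G^\circ$. The function
$\Delta_{\tau^k}\chi$ transforms in the same way, with the character
$g\mapsto\xi(\tau^kg\tau^{-k}g^{-1})$. After $s$ such steps this character is
identically one. Hence $\Delta_{\tau^k}^s\chi$ is constant on $R$, and
$\Delta_{\tau^k}^{s+1}\chi=1$ there. If $Q_\chi$ has order zero, then $\chi$
takes finitely many values on a dense orbit, so it is constant on $R$.
\end{proof}

We call the order of $Q_\chi$ the \emph{order of $\chi$}. It does not change
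when $y$ is replaced by $\tau^hy$. If $F$ is smooth, then so is its average
over the $C$-orbits. This average therefore has a Fourier expansion
$\sum_\chi c_\chi\chi$ with $\sum_\chi|c_\chi|<\infty$. Put
\[
 F^{[d]}=\sum_{\chi\text{ of order}\,\le d}c_\chi\chi .
\]
The function $F^{[d]}$ is continuous and is an orthogonal projection of $F$ in
$L^2(M)$. The average of $F$ over the $C$-orbits is $F^{[s]}$.

\section{Reduction to phase factors}\label{sec:reduction}

Throughout this section, $p_1,\dots,p_\ell$ satisfy the hypotheses of
Theorem~\ref{thm:A}. Taking $|J|=2$ in \eqref{eq:rank} shows that they are
pairwise independent.

\subsection{The rank condition and independent subfamilies}
Call $J\subseteq[\ell]$ \emph{independent} if $(p_i)_{i\in J}$ is linearly
independent over $\Q$.

\begin{lemma}\label{lem:cover}
For each $i$ there are independent sets $J,K$ with $J\cup K=[\ell]$ and
$J\cap K=\{i\}$.
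\end{lemma}

\begin{proof}
By Edmonds' theorem \cite{Edmonds}, a finite list of vectors splits into two
independent lists provided that the length of each sublist is at most twice
its rank. By \eqref{eq:rank}, this applies to $p_1,\dots,p_\ell$ with a second
copy of $p_i$ added. The two copies must fall in different parts.
\end{proof}

Let $J\subseteq[\ell]$ be nonempty, let $u=(u_k)_{k\in J}$ be variables, and
let $\be_i$ be the coordinate vectors. A \emph{solution on $J$} is a tuple
$(P_i)_{i\in J}$ of polynomials in $V[u]$, of degree less than $s$ in each
variable, such that
\begin{equation}\label{eq:main}
 \sum_{i\in J}p_i'(t)\,P_i\bigl(u+p_i(t)\be_i\bigr)=0
 \qquad\text{in }V[u,t].
\end{equation}
We call $d\in\{1,\dots,s\}$ \emph{admissible for $j$} if $\deg_{u_j}P_j<d$ in
every solution on $[\ell]$, where $\deg0=-\infty$. The value $d=s$ is always
admissible.

\begin{lemma}\label{lem:independent}
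If $J$ is independent, the only solution on $J$ is zero.
\end{lemma}

\begin{proof}
Otherwise, let $m$ be the largest total degree of the $P_i$, and let $P_i^0$ be
the homogeneous part of $P_i$ of degree $m$. The terms of degree $m$ in $u$ in
\eqref{eq:main} give $\sum_ip_i'(t)P_i^0(u)=0$. Since $p_i(0)=0$, the
derivatives $p_i'$ are independent over $\Q$. Thus all $P_i^0$ vanish, a
contradiction.
\end{proof}

The next lemma is the source of solutions.

\begin{lemma}\label{lem:recurrence}
Let $q\ge1$ and $r\in\Z$. For $i\in J$, let $\phi_i$ satisfy $|\phi_i|=1$ and
$\Delta_{T_i^q}^{s+1}\phi_i=1$ everywhere, and write
\[
 \phi_i(T_i^nx)=e(Q_{i,x}(n))\quad\text{for }n\in p_i(r)+q\Z,
 \qquad\deg Q_{i,x}\le s .
\]
Let $E$ be the set of $x$ for which $\sum_{i\in J}Q_{i,x}\circ p_i$ has order
zero. For almost every $x\in E$ there is a solution on $J$ with
$P_i(t\be_i)=Q_{i,x}^*(t)$ for all $i\in J$.
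\end{lemma}

\begin{proof}
The set $E$ is Borel, since it consists of those $x$ for which
$\prod_i\phi_i(T_i^{p_i(r+qn)}x)$ is periodic in $n$. Write
$T^h=\prod_{k\in J}T_k^{h_k}$. A \emph{grid} is a product
$B=\prod_{k\in J}B_k$ with $0\in B_k\subset q\Z$ and $|B_k|=s$.

Almost every $x\in E$ has a grid $B$ with $T^hx\in E$ for all $h\in B$. Indeed,
suppose that the Borel set $E'$ of exceptions has positive measure. Poincar\'e
recurrence for $T_k^q$ gives a set $B_k$ as above such that
$\bigcap_{h\in B_k}T_k^{-h}E'$ has positive measure. Repeat this with the
intersection in place of $E'$, once for each remaining $k\in J$. We obtain a
point of $E'$ that has a grid, which is absurd.

Fix $x\in E$ with a grid $B$. By Lagrange interpolation there are
$P_i\in V[u]$, of degree less than $s$ in each variable, with
$P_i(h)=Q^*_{i,T^hx}(0)$ for $h\in B$. For all $x'\in X$ and $a\in q\Z$ we have
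$Q^*_{i,T_i^ax'}(t)=Q^*_{i,x'}(t+a)$. Hence, for $h\in B$,
\[
 P_i(h+t\be_i)=Q^*_{i,T^hx}(t)
\]
at the $s$ points $t\in B_i-h_i$, and so for all $t$. Taking $h=0$ gives
$P_i(t\be_i)=Q^*_{i,x}(t)$. By the chain rule, the left side of
\eqref{eq:main} at $u=h\in B$ equals $(\sum_iQ_{i,T^hx}\circ p_i)^*$, which is
zero because $T^hx\in E$. That left side has degree less than $s$ in each
$u_k$, so it vanishes identically.
\end{proof}

\subsection{Nilsystem models and commutator quotients}
Consider one transformation $T$ and a function $g\colon X\to[-1,1]$. Let
$\mathcal A(g)$ be the countable set of polynomials in the functions $T^ng$,
$n\in\Z$, with Gaussian rational coefficients. A \emph{model of $g$ at $x$} is
a minimal $s$-step nilsystem $(M,\tau)$ with a point $y$ such that, for every
$F\in C(M)$, the sequence $(F(\tau^ny))_{n\in\Z}$ is a uniform limit of
sequences $(f(T^nx))_{n\in\Z}$ with $f\in\mathcal A(g)$. In that case
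$(M,\tau,\tau^hy)$ is a model at $T^hx$.

If $(g(T^nx))_{n\in\Z}$ is an $s$-step nilsequence and $\delta>0$, then there
are a model at $x$ and a smooth $F\colon M\to[-1,1]$ with
\begin{equation}\label{eq:model}
 |g(T^nx)-F(\tau^ny)|\le\delta\qquad(n\in\Z).
\end{equation}
To see this, let $Y$ be the orbit closure of the sequence. By the
Stone--Weierstrass theorem, each nilsystem factor of $Y$, with the image of the
sequence as its base point, is a model. By Theorem~\ref{thm:HKM}, the zeroth
coordinate on $Y$ is a uniform limit of functions on such factors.

Models need not be chosen measurably in $x$, because of the following lemma.

\begin{lemma}\label{lem:selection}
For $d\ge1$ there is a countable set $\Phi_d(g)$ of unimodular Borel functions
$\phi$, each satisfying $\Delta_{T^q}^{d+1}\phi=1$ everywhere for some $q$,
with the following property. Let $\chi$ be a character of order at most $d$ of
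a model $(M,\tau,y)$ of $g$ at any point $x$. Then, on each residue class to a
suitable modulus,
\[
 \chi(\tau^ny)=c\,\phi(T^nx)\qquad\text{for some }c\in\C
 \text{ and }\phi\in\Phi_d(g).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the compact group of sequences $v(n)=e(Q(n))$ with
$\deg Q\le d$, and put $\eta=2^{-d-2}$. Fix $f\in\mathcal A(g)$ and $q\ge1$.
Say that $v\in\mathcal Q$ \emph{fits at $x$} if, for all $n\in\Z$,
\[
 f(T^{qn}x)=\rho_n\,v(n)\,e(\theta_n),\qquad\text{where }\rho_n>0,\quad
 0\le\theta_n\le\eta,\quad\inf_n\theta_n=0 .
\]
At most one $v$ fits at $x$. Indeed, if $v$ and $v'$ both fit, the $(d+1)$st
differences of $\theta_n-\theta_n'$ are integers of modulus at most
$2^{d+1}\eta<1$. So $\theta_n-\theta'_n$ is a bounded polynomial, hence a
constant, and the condition on the infimum makes it zero.

The pairs $(x,v)$ with $v$ fitting at $x$ form a Borel set. By the
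Lusin--Souslin theorem \cite[Section~15.A]{Kechris}, this set is the graph of a
Borel map $x\mapsto v_x$ on a Borel set $X'$. By uniqueness, $X'$ is
$T^q$-invariant and $v_{T^qx}(n)=v_x(n+1)$. Define $\phi_{f,q}(x)=v_x(0)$ on
$X'$ and $\phi_{f,q}=1$ elsewhere. Then $\phi_{f,q}(T^{qn}x)=v_x(n)$ on $X'$,
so $\Delta_{T^q}^{d+1}\phi_{f,q}=1$ everywhere. Let $\Phi_d(g)$ consist of all
the $\phi_{f,q}$.

Given $\chi$, choose $f\in\mathcal A(g)$ with
$|f(T^nx)-\chi(\tau^ny)|\le\eta$ for all $n$. Let $q$ be a common multiple of
the number of components of $M$ and of the denominators of the coefficients of
$Q_\chi$ in degrees above $d$. For each $r$, the sequence
$v(n)=\chi(\tau^{r+qn}y)$ is either zero or an element of $\mathcal Q$. In the
first case take $c=0$. In the second, each $f(T^{r+qn}x)\overline{v(n)}$ is a
positive multiple of $e(\theta)$ for some $|\theta|\le\eta/4$. Hence a constant
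multiple of $v$ fits at $T^rx$, and $\phi=\phi_{f,q}$ works on $r+q\Z$.
\end{proof}

Now let $(M_i,\tau_i)$, $i\in[\ell]$, be minimal $s$-step nilsystems with
points $y_i\in M_i$. Characters $(\chi_i)_{i\in J}$ \emph{resonate} if the
sequence
\begin{equation}\label{eq:resonate}
 n\longmapsto\prod_{i\in J}\chi_i\bigl(\tau_i^{p_i(n)}y_i\bigr)
\end{equation}
is not identically zero and $\sum_{i\in J}Q_{\chi_i}\circ p_i$ has order zero.
If they do not resonate, then Lemma~\ref{lem:characters} and Weyl's theorem
show that \eqref{eq:resonate} has mean zero along every arithmetic progression.

\begin{lemma}\label{lem:nil}
Suppose that for every resonant tuple $(\chi_i)_{i\in J}$ there is a solution
on $J$ with $P_i(t\be_i)=Q_{\chi_i}^*(t)$ for all $i\in J$. Let $d$ be
admissible for $j$, let $F_i\in C^\infty(M_i)$, and let $m\ge1$, $b\in\Z$. Then
\[
 \Mean_n\prod_{i=1}^\ell F_i\bigl(\tau_i^{p_i(mn+b)}y_i\bigr)
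\]
does not change when $F_j$ is replaced by $F_j^{[d]}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Leibman}, the progression $m\Z+b$ splits into finitely many
progressions along each of which $(\tau_i^{p_i(n)}y_i)_{i\in[\ell]}$ is
equidistributed in a compact orbit $Hz$. Here $H\le\prod_iG_i^\circ$ is
connected, so $Hz$ lies in a product $\prod_iR_i$ of components.

Let $J$ be independent. By Lemmas~\ref{lem:independent} and
\ref{lem:characters}, a resonant tuple on $J$ consists of trivial characters.
So every nontrivial character of the torus $\prod_{i\in J}C_i\backslash R_i$
has integral zero over $Hz$, and $Hz$ maps onto this torus. The Lie algebra of
$H$ therefore maps onto
$\bigoplus_{i\in J}\mathfrak g_i/[\mathfrak g_i,\mathfrak g_i]$. A nilpotent
Lie algebra has no proper subalgebra that maps onto its abelianization. Hence
$H$ projects onto $\prod_{i\in J}G_i^\circ$.

Fix $i$, take $J,K$ from Lemma~\ref{lem:cover}, and let $a,a'\in G_i^\circ$.
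Choose $h,h'\in H$ with $i$th coordinates $a,a'$, such that $h$ is the identity
on $J\setminus\{i\}$ and $h'$ is the identity on $K\setminus\{i\}$. Their
commutator is $[a,a']$ in coordinate $i$ and the identity elsewhere. Thus $H$
contains $\prod_iC_i$, and the measure on $Hz$ is invariant under this group.

Consequently, in computing the mean we may replace every function by its
average over the $C_i$-orbits, and then expand in characters. Only resonant
tuples on $[\ell]$ contribute. In such a tuple $\chi_j$ has order at most $d$,
because $d$ is admissible. So $F_j$ and $F_j^{[d]}$ give the same sum.
\end{proof}

\subsection{Proof of the phase-factor theorem}

\begin{proposition}\label{prop:main}
Let $d$ be admissible for $j$, and let $f_1,\dots,f_\ell\in L^\infty(\mu)$ with
$\E(f_j\mid\W_d(T_j))=0$. Then, for all $m\ge1$ and $b\in\Z$,
\[
 A_N(f_1,\dots,f_\ell):=\frac1N\sum_{n=1}^N\prod_{i=1}^\ell
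 T_i^{p_i(mn+b)}f_i\longrightarrow0\qquad\text{in }L^2(\mu).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} We may assume that the $f_i$ take values in
$[-1,1]$. Apply Theorem~\ref{thm:FK} to the polynomials $p_i(mt+b)-p_i(b)$ and
the functions $T_i^{p_i(b)}f_i$. It allows us to replace each $f_i$ by
$\E(f_i\mid\HK_s(T_i))$, and by Lemma~\ref{lem:inclusions} this preserves the
hypothesis on $f_j$. Given $\varepsilon>0$, choose $g_i$ for $f_i$ by
Theorem~\ref{thm:CFH}, and put
\[
 L(x)=\limsup_{N\to\infty}|A_N(g_1,\dots,g_\ell)(x)|,\qquad
 \sigma=\E\bigl(|f_j-g_j|^2\mid\I(T_j)\bigr)^{1/2}.
\]
By Fatou's lemma,
$\limsup_N\|A_N(f_1,\dots,f_\ell)\|_1\le\ell\varepsilon+\int L\,d\mu$. Also
$\int\sigma\,d\mu\le\varepsilon$. Since the averages are bounded, it suffices
to prove
\begin{equation}\label{eq:goal}
 \E(L\mid\I(T_j))\le\sigma\qquad\text{almost everywhere.}
\end{equation}

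\emph{Step 2: typical points.} Form the sets $\Phi_d(g_i)$ and $\Phi_s(g_i)$
with respect to $T_i$. There is a $T_j$-invariant conull set $X_0$ such that,
for $x\in X_0$:
\begin{enumerate}[(a)]
\item each $(g_i(T_i^nx))_{n\in\Z}$ is an $s$-step nilsequence;
\item $x$ is not exceptional in Lemma~\ref{lem:recurrence} for any choice of
$J,q,r$ and $\phi_i\in\Phi_s(g_i)$;
\item $\Mean_n(f_j\overline\phi)(T_j^{qn+r}x)=0$ for all $\phi\in\Phi_d(g_j)$,
$q\ge1$ and $r\in\Z$;
\item $\Mean_n|f_j-g_j|^2(T_j^nx)=\sigma(x)^2$ and
$\Mean_hL(T_j^hx)=\E(L\mid\I(T_j))(x)$.
\end{enumerate}
These are countably many conditions, each true almost everywhere. Conditions
(c) and (d) come from Birkhoff's theorem. For (c), note that
$\E(f_j\overline\phi\mid\I(T_j^q))=0$, since $\phi$ is $\W_d(T_j)$-measurable
and $\I(T_j^q)\subseteq\W_d(T_j)$.

Any models of $g_1,\dots,g_\ell$ at a point $x\in X_0$ satisfy the hypothesis
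of Lemma~\ref{lem:nil}. Indeed, let $(\chi_i)_{i\in J}$ resonate, and let
\eqref{eq:resonate} be nonzero at $n=r$. Lemma~\ref{lem:selection} gives
$\phi_i\in\Phi_s(g_i)$, constants $c_i\ne0$ and a common $q$ such that
$\Delta_{T_i^q}^{s+1}\phi_i=1$ and
$\chi_i(\tau_i^ny_i)=c_i\phi_i(T_i^nx)$ for $n\in p_i(r)+q\Z$. In the notation
of Lemma~\ref{lem:recurrence}, we get $Q^*_{i,x}=Q^*_{\chi_i}$ and $x\in E$.
Condition (b) supplies the solution.

\emph{Step 3: the estimate.} Fix $x\in X_0$ and $\delta>0$. Choose a model
$(M,\tau,y)$ of $g_j$ at $x$ and a function $F$ as in \eqref{eq:model}, and put
$\Psi=F^{[d]}$. By Lemma~\ref{lem:selection} and (c), the mean of
$f_j(T_j^nx)\overline{\chi(\tau^ny)}$ is zero for every character $\chi$ of
order at most $d$. The same then holds with $\Psi$ in place of $\chi$. Unique
ergodicity, the Cauchy--Schwarz inequality and (d) give
\[
 \|\Psi\|_{L^2(M)}^2=\int_MF\,\overline\Psi
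 =\Mean_n\bigl(F(\tau^ny)-f_j(T_j^nx)\bigr)\overline{\Psi(\tau^ny)}
 \le\bigl(\delta+\sigma(x)\bigr)\|\Psi\|_{L^2(M)} .
\]
Hence $\int_M|\Psi|\le\delta+\sigma(x)$.

Let $h\in\Z$. At the point $T_j^hx\in X_0$, use $(M,\tau,\tau^hy)$ and $F$ in
coordinate $j$. In the other coordinates use any models and functions that
satisfy \eqref{eq:model} at that point. By Lemma~\ref{lem:nil},
\[
 L(T_j^hx)\le\ell\delta+
 \Mean_n\bigl|\Psi\bigl(\tau^{h+p_j(mn+b)}y\bigr)\bigr| ,
\]
where the mean exists by Theorem~\ref{thm:Leibman}. Average over
$1\le h\le H$. By unique ergodicity, $\frac1H\sum_{h=1}^H|\Psi|\circ\tau^h$
converges uniformly to $\int_M|\Psi|$. So (d) gives
\[
 \E(L\mid\I(T_j))(x)\le\ell\delta+\int_M|\Psi|\le(\ell+1)\delta+\sigma(x).
\]
Letting $\delta\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Integer case of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:main} with $d=s$, $m=1$ and $b=0$.
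\end{proof}

\begin{remark}
If $[\ell]$ is independent, then all solutions vanish. The same proof now runs
with $d=0$, with $\Phi_0(g)=\{1\}$, and with the rational Kronecker factor
$\bigvee_q\I(T^q)$ in the role of $\W_0(T)$. This deduces
\cite[Theorem~2.10]{FK} from Theorem~\ref{thm:FK} without degree lowering.
\end{remark}

\section{Degree bounds for polynomial phases}\label{sec:degree}

For Theorem~\ref{thm:B} it remains to solve \eqref{eq:main} in one case.

\begin{lemma}\label{lem:degrees}
For $(p_1,p_2,p_3)=(t,t^2,t^2+t)$, the orders $4,2,2$ are admissible for
$j=1,2,3$ respectively.
\end{lemma}

\begin{proof}
Let $\partial_i$ be differentiation in $u_i$. By Taylor's formula,
\eqref{eq:main} reads
\begin{equation}\label{eq:taylor}
 \exp(t\partial_1)P_1+2t\exp(t^2\partial_2)P_2
 +(2t+1)\exp\bigl((t^2+t)\partial_3\bigr)P_3=0 .
\end{equation}
The middle term is odd in $t$. The coefficients of $t^0$, $t^2$ and $t^4$
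therefore give
\[
 P_1=-P_3,\qquad
 \partial_1^2P_3=(6\partial_3+\partial_3^2)P_3,\qquad
 \partial_1^4P_3=(60\partial_3^2+20\partial_3^3+\partial_3^4)P_3 .
\]
Applying the second relation twice gives
$\partial_1^4P_3=(36\partial_3^2+12\partial_3^3+\partial_3^4)P_3$. Subtracting,
we get $8(3+\partial_3)\partial_3^2P_3=0$. Since $3+\partial_3$ is injective on
$V[u]$, we have $\partial_3^2P_3=0$, and then $\partial_1^4P_1=0$. The outer
terms of \eqref{eq:taylor} now have degree at most three in $t$, so the
coefficient of $t^5$ gives $\partial_2^2P_2=0$.
\end{proof}

\begin{proof}[Integer upper bounds in Theorem~\ref{thm:B} and
Corollary~\ref{cor:orders}]
For the phase factors, combine Lemma~\ref{lem:degrees} with
Proposition~\ref{prop:main}. The Host--Kra factors of the same orders contain
them by Lemma~\ref{lem:inclusions}, so they are characteristic too.
\end{proof}

\section{A sharpness example}\label{sec:sharp}

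The example in \cite[Section~5]{Liu} is a pair of affine maps of a
five-dimensional torus. We obtain one of the same kind directly from a
polynomial identity.

\begin{proposition}\label{prop:sharp}
There are a system with two transformations $T,S$ and unimodular functions
$f_1,f_2,f_3$ such that
$\|f_1\|_{U^4(T)}=\|f_2\|_{U^2(S)}=\|f_3\|_{U^2(S)}=0$ and
\begin{equation}\label{eq:sharp}
 T^nf_1\cdot S^{n^2}f_2\cdot S^{n^2+n}f_3=f_1f_2f_3\qquad(n\in\Z).
\end{equation}
\end{proposition}

\begin{proof}
Define polynomials on $\Z^2$ by
\[
 \Theta_1=-u^4-2u^2v,\qquad
 \Theta_2=(1-2u)v^2-(4u^3-6u^2+2u)v,\qquad
 \Theta_3=2uv^2+4u^3v .
\]
The three increments
\begin{align*}
 \Theta_1(u+n,v)-\Theta_1(u,v)
  &=-4u(u^2+v)n-(6u^2+2v)n^2-4un^3-n^4,\\
 \Theta_2(u,v+n^2)-\Theta_2(u,v)
  &=(2v-4uv-4u^3+6u^2-2u)n^2+(1-2u)n^4,\\
 \Theta_3(u,v+n^2+n)-\Theta_3(u,v)
  &=4u(u^2+v)n+(4uv+4u^3+2u)n^2+4un^3+2un^4
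\end{align*}
sum to zero. Fix an irrational $\alpha$, and regard
$(e(\alpha\Theta_i))_{i=1}^3$ as a point of $(\C^3)^{\Z^2}$. Let $X$ be its
compact orbit closure under the shifts $T$ in $u$ and $S$ in $v$. Let $\mu$ be
a probability measure on $X$ invariant under both shifts, and let $f_i$ be the
$i$th coordinate at $(0,0)$. By continuity, a multiplicative identity between
translates of the $e(\alpha\Theta_i)$ that holds on all of $\Z^2$ also holds
between the corresponding translates of the $f_i$ on $X$. This proves
\eqref{eq:sharp}.

In the same way,
$\Delta_{T^{h_1}}\cdots\Delta_{T^{h_4}}f_1=e(-24\alpha h_1h_2h_3h_4)$, which has
mean zero in $h_4$ for $h_1,h_2,h_3\ge1$. For $h,k\ge1$, the functions
$\Delta_{S^h}\Delta_{S^k}f_2$ and $\Delta_{S^h}\Delta_{S^k}f_3$ correspond to
$e(2\alpha hk(1-2u))$ and $e(4\alpha hku)$. They are eigenfunctions of $T$ with
eigenvalues $e(\mp4\alpha hk)\ne1$, so their integrals vanish. By
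\eqref{eq:seminorm}, all three seminorms are zero.
\end{proof}

Take $T_1=T$ and $T_2=T_3=S$. By \eqref{eq:sharp}, both averages in
\eqref{eq:averages} have modulus one for all $N\ge2$. Yet $f_1$ is orthogonal
to $\HK_3(T_1)\supseteq\W_3(T_1)$, and $f_2,f_3$ are orthogonal to
$\HK_1(S)\supseteq\W_1(S)$. This proves the optimality statements in
Theorem~\ref{thm:B} and Corollary~\ref{cor:orders}, for the integers and for
the primes.

\section{Averages over the primes}\label{sec:primes}

Proposition~\ref{prop:main} covers every arithmetic progression, so the
standard transfer to the primes applies to both theorems at once. Put
$a(n)=\prod_iT_i^{p_i(n)}f_i$. Let $\Lambda'(n)$ equal $\log n$ for prime $n$
and $0$ otherwise, let $W$ be the product of the primes below $w$, and let
$\varphi$ be Euler's function. The comparison theorem of Frantzikinakis, Host
and Kra \cite[Proposition~3.6]{FHK} states that, in every system,
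\begin{equation}\label{eq:FHK}
 \lim_{w\to\infty}\limsup_{N\to\infty}
 \max_{\substack{1\le b\le W\\(b,W)=1}}
 \biggl\|\frac1N\sum_{n=1}^N
 \Bigl(\frac{\varphi(W)}W\Lambda'(Wn+b)-1\Bigr)a(Wn+b)\biggr\|_2=0 .
\end{equation}

\begin{proof}[Prime cases of Theorems~\ref{thm:A} and~\ref{thm:B} and
Corollary~\ref{cor:orders}]
Let $d$ be admissible for $j$, and suppose that $\E(f_j\mid\W_d(T_j))=0$. By
Proposition~\ref{prop:main}, we may delete the term $-1$ from \eqref{eq:FHK}.
Take $N=\lfloor N'/W\rfloor$ and average the resulting sums over the
$\varphi(W)$ values of $b$. For fixed $w$, this gives
$\frac1{N'}\sum_{n\le N'}\Lambda'(n)a(n)$ up to an error that tends to zero as
$N'\to\infty$. Letting $w\to\infty$ shows that these weighted averages tend to
zero in $L^2(\mu)$. By the prime number theorem, they differ from the prime
averages in \eqref{eq:averages} by $o(1)$.

Taking $d=s$ completes the proof of Theorem~\ref{thm:A}. Taking the orders in
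Lemma~\ref{lem:degrees} completes the proof of Theorem~\ref{thm:B}, and
Lemma~\ref{lem:inclusions} then gives Corollary~\ref{cor:orders}.
\end{proof}

\end{document}
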